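\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\hp}{\hat p}
\newcommand{\hP}{\hat P}
\newcommand{\hd}{\hat\partial}
\newcommand{\cd}{\check\partial}
\newcommand{\bd}{\bar\partial}
\newcommand{\la}{\lambda}
\newcommand{\cA}{\mathcal A}

\title{Convergence of the MHV-rules Lagrangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The change of variables that takes light-cone Yang-Mills theory to its
MHV-rules Lagrangian is known to all orders as a formal power series. We
determine where this series converges. For every field in a
scale-invariant Banach space on a null hyperplane of Minkowski space, the
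radius of convergence in the coupling is exactly the distance to the
nearest complex coupling at which the twistor bundle has a jumping line
over the hyperplane. The sum continues to an injective holomorphic map
which admits no further extension, and which is an invertible canonical
transformation on the component of its domain containing the vacuum. The
sum of the MHV vertex densities converges in the same disc. The proofs
rest on a multilinear estimate that is uniform in the longitudinal
momenta, and we show that no such estimate holds in the one-gluon Hilbert
space. As an application we obtain a classical equivalence theorem and a
necessary and sufficient condition for the self-dual evolution to be
global.
\end{abstract}

\section{Introduction}

Tree-level gluon amplitudes with two negative helicities are given by a
single term \cite{PT}. Cachazo, Svr\v cek and Witten found that these
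maximally helicity-violating (MHV) amplitudes can serve as vertices for
all the others \cite{CSW}. Mansfield explained their rules by a canonical
transformation, from the light-cone gauge fields $A,\bar A$ to new fields
$B,\bar B$, which makes the self-dual part of the Lagrangian free
\cite{Mansfield} (see also \cite{GR}). Ettle and Morris then solved for
this transformation to all orders in $B$, at generic momenta, and checked
the resulting vertices up to five points \cite{EM}.

The algebra of the transformation is by now well understood. The vertices
have been computed at every multiplicity \cite{Fu}, and the effect on the
one-loop S-matrix has been analysed \cite{loop}. The transformation is the
space-time form of a gauge transformation on twistor space \cite{BMS,BS}.
Its inverse is a straight Wilson line in a complex direction
\cite{KS,KKS}, and a related construction has recently been used in de
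Sitter space \cite{dS}. These are all statements about expansion
coefficients. To our knowledge it has not been established for which
fields the series converges, or whether its sum is an invertible change of
variables on any space of fields.

Twistor theory suggests what the answer should be. A self-dual field can
be built from radiation data by solving the Sparling equation on the
sphere attached to each space-time point \cite{Ward,Newman,AMS}. The
construction fails at the jumping lines, where that equation has no
invertible solution. This does not settle the question, for two reasons.
First, a change of variables must return a field in the space from which
it started, whereas $A$ is obtained by differentiating the solution of the
Sparling equation. Second, one has to show that every jumping line is seen
by $A$, which is one component of the connection in one gauge. There are
rigorous inverse scattering results in split signature \cite{Mason} and
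for the $2+1$ dimensional Ward equation \cite{Wardeq}, but they concern
different real slices and different scattering data.

The closest analytic results come from the Davey-Stewartson equation.
Brown proved convergence of its scattering series for small $L^2$ data, by
bounding a chain of Cauchy kernels against a function of the alternating
sum of the variables \cite{Brown}; large data were treated in \cite{NRT}.
The same chain appears here, but the signs $\pm1$ are replaced by
arbitrary real longitudinal momenta, whose partial sums may vanish. For
two factors with positive weights, bounds uniform in the weights were
found in \cite{AGT}. We need a bound for any number of factors and weights
of either sign, with a constant growing only exponentially.

In this paper we prove such a bound and use it to find the exact domain of
the transformation. The Sparling equation, its Lax pair and the algebraic
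identities for the vertices are taken from the works above. What is new is
the estimate, and the results on convergence, continuation and
invertibility that follow from it.

The paper is arranged as follows. Section~\ref{sec:not} recalls the series
and states our results. In sec.~\ref{sec:A} we bound the expansion of $A$,
continue it to large fields and find its radius of convergence.
Section~\ref{sec:Abar} treats $\bar A$ and the MHV vertices, and
sec.~\ref{sec:ET} the evolution in light-cone time. We conclude in
sec.~\ref{sec:conc}. A second estimate, needed for $\bar A$, is proved in
the appendix.

\section{Notation and Transformation}
\label{sec:not}

\subsection{Preliminaries}

We use coordinates $u=t-x^3$, $v=t+x^3$, $z=x^1+ix^2$, $\bar z$, with
derivatives $\cd,\hd,\partial,\bd$, as in \cite{EM}. The hyperplane $u=0$
is called $\Sigma$. Fields are complex $N\times N$ matrices, $A$ and
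$\bar A$ are independent, and $|\cdot|$ is the operator norm. On $\Sigma$
we write
\[
Y(x)=\int d\hp\,d^2p\;\tilde Y(\hp,p)\,e^{i(\hp v+pz+\bar p\bar z)},
\qquad \la=p/\hp .
\]
Momenta are real, which means that $\hp\in\R$ and $p\in\C$.

For functions on $\C$ we use the Lorentz norm and its dual,
\[
\|h\|_{2,1}=\int_0^\infty\big|\{|h|>\tau\}\big|^{1/2}d\tau,\qquad
\|t\|_*=\sup_E\,|E|^{-1/2}\int_E|t|,
\]
where $|E|$ is the area of $E$. We recall that $\|h\|_{2,1}$ is the
supremum of $\int|h|\,t$ over $t\ge0$ with $\|t\|_*\le1$, that
$L^{2,1}\subset L^2$, and that dominated convergence holds in $L^{2,1}$
\cite{BSh}. Note that $\|1/\la\|_*=2\sqrt\pi$.

Our space of fields, $X$, is the Banach space with norm
\be
\label{norm}
\|Y\|=\int d\hp\;\|\tilde Y(\hp,\cdot)\|_{2,1}.
\ee
It contains the Schwartz functions, and its elements are locally square
integrable. The norm is unchanged by translations, longitudinal boosts,
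the dilations $Y(x)\mapsto aY(ax)$ and free evolution in $u$. The
conjugate momenta $\Pi_A=\hd\bar A$ and $\Pi_B=\hd\bar B$ will lie in the
dual space $X^*$, where $\|\tilde\Pi(\hp,\cdot)\|_*$ is essentially
bounded. The pairing is
\[
\langle\Pi,Y\rangle=\int d\hp\,d^2p\;\tr\,\tilde\Pi(-\hp,-p)\tilde Y(\hp,p)
\ \propto\ \tr\int_\Sigma\Pi Y .
\]

We also need the Wiener algebra $W$. Its elements are $w=w_\infty+w_0$,
with $w_\infty$ constant and $\tilde w_0$ integrable, and
$\|w\|_W=|w_\infty|+\int|\tilde w_0|$. By Minkowski's inequality,
$\|w'Yw\|\le\|w'\|_W\|Y\|\,\|w\|_W$. Wiener's lemma \cite{Rudin}, applied
to the determinant, says that $w$ is invertible in $W$ if $w_\infty$ and
all the values $w(x)$ are invertible.

\subsection{The transformation}

With $[D,Y]=\partial Y+[A,Y]$, the light-cone Lagrangian is
\be
\label{lag}
L=-\tr\int_\Sigma\Pi_A\big(\cd A-[D,\bd\hd^{-1}A]\big)
-\tr\int_\Sigma[\bar A,\hd A]\,\hd^{-2}[D,\hd\bar A].
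\ee
Mansfield's transformation makes the first term free. It is a map
$A=M(B)$ which carries solutions of the first of the equations
\be
\label{sd}
\cd B=\partial\bd\hd^{-1}B,\qquad \cd A=[D,\bd\hd^{-1}A]
\ee
to solutions of the second, the self-duality equation. It is completed to
a canonical transformation by requiring
\be
\label{canon}
\langle\Pi_A,\delta A\rangle=\langle\Pi_B,\delta B\rangle .
\ee

Ettle and Morris found $A=\sum_{n\ge1}A_n$, where $A_1=B$ and the
coefficient of $\tilde B_1\cdots\tilde B_n$ in $\tilde A_n$ is
\[
i^{1-n}\,\frac{\hP\,\hp_2\cdots\hp_{n-1}}{(1\,2)(2\,3)\cdots(n-1,n)},
\qquad (j\,k)=\hp_j\hp_k(\la_k-\la_j),\qquad \hP=\sum_j\hp_j .
\]
It is convenient to describe $B$ and $\Pi_B$ by
\[
b(\hp,\la)=-i\hp\,\tilde B(\hp,\hp\la),\qquad
\gamma(\hp,\la)=\hp^2\,\tilde\Pi_B(\hp,\hp\la).
\]
Then $\|B\|=\int d\hp\,\|b(\hp,\cdot)\|_{2,1}$, and their result reads
\be
\label{series}
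\tilde A_n(\hP,P)=i\hP\int\prod_{j=1}^n d\hp_j\,d^2\la_j\;
\frac{\delta(\hP-\sum\hp_j)\,\delta^2(P-\sum\hp_j\la_j)\;b_1\cdots b_n}
{(\la_2-\la_1)\cdots(\la_n-\la_{n-1})}.
\ee
Their series for $\Pi_A$ is obtained from \eqref{series} by dropping the
factor $i\hP$ and replacing one $b$ by $\gamma$ in all possible ways. The
coupling is restored by $B\mapsto gB$. We write $X_c$ for the dense
subspace of $X$ in which $b$ is bounded and has compact support.

\subsection{The precise statement}
\label{sec:statement}

For a space-time point $x$ put
\[
\sigma(x,\la)=v+\la z+\bar\la\bar z+|\la|^2u,\qquad
f(x,\la)=\int d\hp\;b(\hp,\la)\,e^{i\hp\sigma}.
\]
We define $\gamma(x,\la)$ from $\gamma(\hp,\la)$ in the same way. The
dependence on $u$ is that of the free field $B(u)$, whose data are
$e^{iu\hp|\la|^2}b$. On continuous matrix functions on the Riemann sphere,
with the supremum norm, define
\be
\label{K}
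(K_x\chi)(\la)=\int d^2\la'\,\frac{\chi(\la')f(x,\la')}{\la-\la'},\qquad
\|K_x\|\le2\sqrt\pi\,\|f(x,\cdot)\|_{2,1}\le2\sqrt\pi\,\|B\|.
\ee
For $B\in X_c$ this operator is compact, by the Arzel\`a-Ascoli theorem,
and $K_x\chi$ vanishes at infinity. By \eqref{K} the same holds for all
$B\in X$. The equation $\psi=1+K_x\psi$ is the Sparling equation
\be
\label{sparling}
\partial_{\bar\la}\psi=\pi\,\psi f
\ee
with $\psi(\infty)=1$. We call $x$ a \emph{jumping point} if $1-K_x$ is
not invertible. Let $U\subset X$ be the set of fields with no jumping
point on $\Sigma$, and $U_0$ its connected component containing $0$.
Finally let
\[
\rho(B)=\sup_{x\in\Sigma}\ \big(\text{spectral radius of }K_x\big)
\ \le\ 2\sqrt\pi\,\|B\| .
\]
If $\rho(B)<1$ then $gB\in U$ for $|g|\le1$, so $B\in U_0$. We shall prove
the following.

\begin{itemize}
\item[(A)] For $B\in X$ the integral \eqref{series} converges absolutely
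for almost every $(\hP,P)$, and
\be
\label{bound}
\|A_n\|\le n\,(8\pi)^{(n-1)/2}\,\|B\|^n .
\ee
Already $A_2$ is unbounded if $L^{2,1}$ in \eqref{norm} is replaced by any
$L^{2,q}$ with $q>1$, or if the one-gluon norm
$(\int|\hp|\,|\tilde B|^2)^{1/2}$ is used.

\item[(B)] The set $U$ is open. The sum of the series extends to an
injective holomorphic map $M:U\to X$, which intertwines the equations
\eqref{sd} on $U\cap X_c$. If $B_k\in U$ converge to a point outside $U$,
then $M(B_k)$ has no convergent subsequence. For every $B\in X$, the
series $\sum g^nA_n$ has radius of convergence in $X$ exactly $1/\rho(B)$.

\item[(C)] $M$ maps $U_0$ biholomorphically onto an open subset of $X$
containing the ball $\|A\|<1/60$. For $\rho(B)<1$ and $\Pi_B\in X^*$, the
series for $\Pi_A$ converges in $X^*$ to the unique solution of
\eqref{canon}.

\item[(D)] If $\rho(B)<1$ and $\int d\hp\,d^2\la\,(1+|\la|)^2|\gamma|$ is
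finite, the sum of the MHV vertex densities converges in $W$. Its value is
the density of the second term of \eqref{lag}, in the form \eqref{dens}
below.

\item[(E)] For every $B\in X$ the jumping points form a compact subset of
space-time. Thus $A(u)=M(B(u))$ is defined for large $|u|$, and
$\|A(u)-B(u)\|\to0$ as $u\to\pm\infty$. It extends continuously to all $u$
if and only if there are no jumping points.
\end{itemize}

\section{Convergence of the Expansion}
\label{sec:A}

\subsection{A bound to all orders}
\label{sec:bound}

We begin with indicator functions, and for later use we allow a more
general kernel. Fix real numbers $\hp_1,\dots,\hp_n$ and sets
$E_1,\dots,E_n\subset\C$ of finite positive area, and put
$P=\sum\hp_j\la_j$. Let $\kappa(\la,\la')\ge0$ be symmetric. Suppose that
\[
\kappa(\la,\la')\le\mu_j(|\la-\la'|)\quad\text{whenever }\la\in E_j,
\]
where $\mu_j$ is non-increasing and $\mu_j(r)\le1/r$. Define a radius and
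a cost for each set by
\be
\label{cost}
R_j=\sqrt{\frac{|E_j|}{2\pi}},\qquad
c_j=\int_{|w|<R_j}\!\!d^2w\,\mu_j(|w|)+|E_j|\,\mu_j(R_j)
\ \le\ \sqrt{8\pi}\,|E_j|^{1/2}.
\ee
We claim that for $t\ge0$ with $\|t\|_*\le1$,
\be
\label{chain}
|\hP|\int\prod_{j=1}^n d^2\la_j\,\one_{E_j}(\la_j)\;t(P)
\prod_{j=1}^{n-1}\kappa(\la_j,\la_{j+1})
\ \le\ \sum_{r=1}^n|E_r|^{1/2}\prod_{j\ne r}c_j .
\ee
The point is that the right hand side does not involve the $\hp_j$.

To prove this, regard $1,\dots,n$ as the vertices of a path. For a given
configuration of the $\la_j$, draw an arrow from $i$ to a neighbour $j$ if
$|\la_i-\la_j|<R_j$. Let $I_r$ be the interval of vertices that can be
reached from $r$ along arrows, including $r$ itself, and write
$\hP_I=\sum_{j\in I}\hp_j$.

For fixed $j$, the vertices $r$ with $j\in I_r$ form a non-empty interval,
which has one more vertex than it has edges. Hence
\[
1=\sum_{r=1}^n\one_{I_r}(j)-\sum_{r=1}^{n-1}\one_{I_r\cap I_{r+1}}(j).
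\]
If there is an arrow between $r$ and $r+1$, then $I_r\cap I_{r+1}$ equals
one of $I_r$, $I_{r+1}$. Otherwise it is empty. Each vertex lies on at
most two edges, so $1=\sum_r\epsilon_r\one_{I_r}$ with
$\epsilon_r\in\{1,0,-1\}$. Multiplying by $\hp_j$ and summing over $j$
gives, for every configuration,
\be
\label{euler}
|\hP|\le\sum_{r=1}^n|\hP_{I_r}| .
\ee

Insert this into \eqref{chain} and consider the $r$th term. For $j\ne r$
let $j'$ be the neighbour of $j$ on the side of $r$. Call $j$ \emph{near}
if $|\la_j-\la_{j'}|<R_j$, and \emph{far} otherwise. Split the integral
according to the $2^{n-1}$ patterns; each pattern determines $I_r$. As
integration variables take $\la_r$, the differences $w_j=\la_j-\la_{j'}$
for near $j$, and the positions $\la_j$ for far $j$. The Jacobian is one,
and
\be
\label{nearfar}
\one_{E_j}(\la_j)\,\kappa(\la_j,\la_{j'})\le
\begin{cases}\mu_j(|w_j|)\,\one_{|w_j|<R_j}&j\text{ near},\\
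\mu_j(R_j)\,\one_{E_j}(\la_j)&j\text{ far}.\end{cases}
\ee
In these variables $\la_j$ moves with $\la_r$ exactly when $j\in I_r$. So
$P=\hP_{I_r}\la_r+a$, with $a$ independent of $\la_r$, and
\[
|\hP_{I_r}|\int_{E_r}d^2\la_r\;t(\hP_{I_r}\la_r+a)\le|E_r|^{1/2}.
\]
This also holds when $\hP_{I_r}=0$. Each remaining integral gives one of
the two terms of $c_j$. Summing over patterns produces
$\prod_{j\ne r}c_j$, which proves \eqref{chain}.

To pass to fields, write
$|b(\hp,\la)|=\int_0^\infty d\tau\,\one_{E(\hp,\tau)}(\la)$, where
$E(\hp,\tau)=\{\la:|b|>\tau\}$. We may first split $b$ into finitely many
pieces and use a different $\mu$ for each. Let $S$ be the sum of the norms
of the pieces. Let $c$, the \emph{cost of $b$}, be the integral of
\eqref{cost} over $d\hp\,d\tau$, summed over the pieces.

Now replace every factor in \eqref{series} by its modulus and the Cauchy
kernels by $\kappa$. By duality, \eqref{chain} bounds the $L^{2,1}$ norm
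in $P$ at fixed $\hp_j$ and $\tau_j$. By Minkowski's inequality the norm
\eqref{norm} of the whole expression is therefore at most
\be
\label{nSc}
n\,S\,c^{\,n-1}.
\ee
Splitting a single integral at $|\la-\la'|=R$, as in \eqref{nearfar}, also
gives
\be
\label{one}
\sup_\la\int d\hp\,d^2\la'\;|b(\hp,\la')|\,\kappa(\la',\la)\le c .
\ee
For $\kappa=1/|\la-\la'|$ we have $S=\|B\|$ and $c=\sqrt{8\pi}\,\|B\|$,
and \eqref{nSc} is \eqref{bound}. The same proof bounds the multilinear
form with $n$ different fields by $n(8\pi)^{(n-1)/2}$ times the product of
their norms.

\subsection{Optimality of the norm}

Take matrices with $[T_1,T_2]=T_2\ne0$, and a smooth $\eta\ge0$ supported
in $(1,2)$ with $\int\eta=1$. Define fields $B'$ and $B''$ by
\[
b'=\epsilon^{-1}\eta(\hp/\epsilon)\,
\frac{\one_{1<|\la|<L}}{\bar\la}\,T_1,\qquad
b''=\eta(\hp)\,\one_{|\la|<1}\,T_2 .
\]
The norms of $B'$ mentioned in (A) are independent of $\epsilon$. They are
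$O((\log L)^{1/q})$, with $q=2$ for the one-gluon norm. On the other hand,
for $|\la|<1$,
\[
\int_{1<|\la'|<L}\frac{d^2\la'}{\bar\la'(\la-\la')}=-2\pi\log L .
\]
Hence as $\epsilon\to0$ the cross term in $A_2(B'+B'')$ tends to
$-2\pi\log L\;B''$ as a distribution. Pairing with a fixed test function
shows that its norm is at least a constant times $\log L$ for small
$\epsilon$. Letting $L\to\infty$ completes the proof of (A).

\subsection{Continuation to large fields}
\label{sec:large}

We use the classical device of splitting a kernel into a small part and a
part of finite rank. Let
\[
k(\la,\la')=\frac1{\la'-\la},\qquad
\theta=\frac{|\la-\la'|^2}{(1+|\la|^2)(1+|\la'|^2)},\qquad
k_m=(1-\theta)^m\,k .
\]
Here $0\le\theta\le1$, and $\theta$ is a finite sum of products of bounded
continuous functions of $\la$ and of $\la'$. Since
\[
k-k_m=\frac{\bar\la'-\bar\la}{(1+|\la|^2)(1+|\la'|^2)}
\sum_{l<m}(1-\theta)^l,
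\]
we can write
\be
\label{split}
k(\la,\la')=k_m(\la,\la')+\sum_{a=1}^d\alpha_a(\la)\beta_a(\la'),
\ee
with continuous scalar functions $\alpha_a,\beta_a$ that are
$O(1/(1+|\la|))$.

Fix any $B_*\in X$. We claim that for some $m$, all $B$ in a ball around
$B_*$ have cost $c\le1/2$ for $\kappa=|k_m|$, with $S$ bounded. Split $b$
into $b_*\one_{|\la|\le L}$, $b_*\one_{|\la|>L}$ and $b-b_*$. For the last
two pieces use $\mu(r)=1/r$. Each costs at most $1/6$ if $L$ is large and
the ball is small. For the first piece we may use
\[
\mu(r)=\frac1r\left(1-\frac{r^2}{(1+L^2)(1+(L+r)^2)}\right)^m ,
\]
which decreases in $r$. Its cost tends to zero as $m\to\infty$ by
dominated convergence, and the claim follows. We now work in this ball.

For scalar functions $\beta,\alpha$, and $f_j=f(x,\la_j)$ with
$x\in\Sigma$, define
\[
[\beta|\alpha]=\sum_{n\ge1}\int\prod_j d^2\la_j\;
\beta(\la_1)\,f_1\,k_m(\la_1,\la_2)\,f_2\cdots
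k_m(\la_{n-1},\la_n)\,f_n\,\alpha(\la_n).
\]
If $\alpha$ and $\beta$ are bounded, the series for $\hd[\beta|\alpha]$,
defined in momentum space, converges in $X$ by \eqref{nSc}. If in addition
one of them is $O(1/(1+|\la|))$, then $[\beta|\alpha]$ itself converges in
$W$ and has no constant part. To see this, integrate from the opposite end
of the chain using \eqref{one}, and use $\|1/\la\|_*<\infty$ for the last
integral. Such brackets thus belong to the Banach algebra
\[
\cA=\{w\in W:\ \hd w\in X\},\qquad \|w\|_\cA=\|w\|_W+\|\hd w\| .
\]
Likewise, for bounded $\alpha$ and $\beta$,
\[
\psi_\beta(\la)=\beta(\la)+[\beta|k_m(\cdot,\la)],\qquad
\psi^\alpha(\la)=\alpha(\la)+[k_m(\la,\cdot)|\alpha]
\]
converge in $W$, uniformly in $\la$. All these series are uniformly
convergent sums of continuous polynomials in $B$, so they are holomorphic
in $B$.

Let $K^{(m)}_x$ be the operator \eqref{K} with $k$ replaced by $k_m$. Its
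norm is at most $1/2$, and $\psi_\beta=(1-K_x^{(m)})^{-1}\beta$. By
\eqref{split}, the equation $\chi=\chi_0+K_x\chi$ is equivalent to
\[
\chi=(1-K_x^{(m)})^{-1}\chi_0+\sum_a y_a\psi_{\beta_a},\qquad
y_a=\int d^2\la\;\chi f\alpha_a .
\]
This is a finite linear system for the row $y$, with matrix $1-T(x)$,
where $T_{ab}=[\beta_a|\alpha_b]$. So $x$ is a jumping point exactly when
$1-T(x)$ is singular.

If $B\in U$, Wiener's lemma makes $1-T$ invertible over $W$. It is then
invertible over $\cA$, because $\hd w^{-1}=-w^{-1}(\hd w)w^{-1}$.
Invertibility in a Banach algebra is an open condition and inversion is
holomorphic. Therefore $U$ is open, and the following are holomorphic on
its intersection with the ball:
\begin{align}
\psi&=\psi_1+\sum_{a,b}[1|\alpha_a]\,(1-T)^{-1}_{ab}\,\psi_{\beta_b},
\label{psi}\\
\psi^{-1}&=\psi^1+\sum_{a,b}\psi^{\alpha_a}\,(1-T)^{-1}_{ab}\,[\beta_b|1],
\label{psiinv}\\
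M(B)&=\hd[1|1]+\hd\sum_{a,b}[1|\alpha_a]\,(1-T)^{-1}_{ab}\,[\beta_b|1].
\label{M}
\end{align}
The first two are bounded $W$-valued functions of $\la$ with constant part
$1$, and the third lies in $X$. Equation \eqref{psi} is the solution of
$\psi=1+K_x\psi$. The right hand side of \eqref{psiinv} solves
$\partial_{\bar\la}\chi=-\pi f\chi$ with $\chi(\infty)=1$, by the same
computation. Then $\psi\chi$ is entire in $\la$ and so equals $1$, which
justifies the notation.

For $B\in U\cap X_c$, \eqref{M} says that
\be
\label{phi}
M(B)=\hd\varphi,\qquad \varphi=\int d^2\la\;\psi f .
\ee
This does not refer to $m$. By density the local definitions agree, and
they define a holomorphic map $M:U\to X$. For $\|B\|<(8\pi)^{-1/2}$ we
have $c<1$ with $m=0$, and \eqref{M} is then the series \eqref{series}.

\subsection{The defining relation and injectivity}

For $B\in U\cap X_c$ we use the standard Lax pair argument
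\cite{Ward,AMS}. Here $\psi$ is smooth in $x$ near $\Sigma$, and
$\psi=1+\varphi/\la+O(\la^{-2})$ at large $\la$, an expansion which may be
differentiated in $x$. Both $\partial-\la\hd$ and $\cd-\la\bd$ annihilate
$\sigma$, and hence $f$. So the left hand sides of
\be
\label{lax}
(\partial-\la\hd+A)\,\psi=0,\qquad(\cd-\la\bd+\bd\varphi)\,\psi=0
\ee
solve \eqref{sparling} and vanish at $\la=\infty$. They lie in the kernel
of $1-K_x$, so they are zero. The commutator of the two operators in
\eqref{lax} is $\partial\bd\varphi+[A,\bd\varphi]-\cd A$. Since $\psi$ is
invertible this vanishes, which is the self-duality equation \eqref{sd}.

By continuity, the first equation in \eqref{lax} holds in the sense of
distributions for every $B\in U$. Here and below we apply the product rule
to continuous functions whose relevant derivative is locally square
integrable, which is justified by mollification.

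Suppose now that $M(B)=M(B')$. For each $\la$, the function
$\psi^{-1}\psi'-1$ is annihilated by $\partial-\la\hd$. Its Fourier
transform is integrable and supported on the line $p=\la\hp$, so it
vanishes. Thus $\psi=\psi'$, and \eqref{sparling} gives $f=f'$. At $z=0$,
$f$ is the Fourier transform of $b$ in $\hp$. Hence $B=B'$.

\subsection{Radius of convergence}

It remains to show that every jumping point is a true singularity of $M$.
We need two standard facts about \eqref{sparling} at fixed $x$, whose
short proofs we include for $f\in L^{2,1}$.

First, if $\psi=1+K_x\psi$ has a solution, then $\psi$ is invertible and
$x$ is not a jumping point. Indeed
\[
\det\psi\;\exp\Big(-\int d^2\la'\,\frac{\tr f(\la')}{\la-\la'}\Big)
\]
is entire and tends to $1$, so $\det\psi\ne0$. If $\chi=K_x\chi$, then
$\chi\psi^{-1}$ is entire and vanishes at infinity, so $\chi=0$. The
Fredholm alternative then makes $1-K_x$ invertible.

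Second, a continuous solution $\chi$ of \eqref{sparling} that vanishes on
a non-empty open set vanishes everywhere. On a small disc $f$ has small
norm, so by \eqref{K} there is an invertible local solution $\psi_0$, and
$\chi\psi_0^{-1}$ is holomorphic in the disc. The interior of the zero set
of $\chi$ is therefore both open and closed.

Next we bound $\psi$ at large $\la$ in terms of $A$ alone. Dividing the
Fourier transform of \eqref{lax} by $p-\la\hp$ gives
\[
\|\psi(\la)-1\|_W\le\nu_\la(A)\,\|\psi(\la)\|_W,\qquad
\nu_\la(A)=\sup_{a\in\C}\int d\hp\,d^2p\;
\frac{|\tilde A(\hp,p)|}{|p-\la\hp-a|}.
\]
The seminorm $\nu_\la$ is at most $2\sqrt\pi\,\|A\|$. If $\tilde A$ is
bounded with compact support, the $p$ integral is
$O(1/(1+|\la\hp+a|))$, so that $\nu_\la(A)=O(\log|\la|/|\la|)$. By
density, $\nu_\la\to0$ as $\la\to\infty$, uniformly on compact subsets of
$X$.

Now let $B_k\in U$ converge to $B\notin U$, and suppose that $M(B_k)$
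converges along a subsequence, to which we pass. Then there is a $\Lambda$
such that $\nu_\la(M(B_k))\le1/2$ for all $k$ and all $|\la|\ge\Lambda$.
Consequently
\be
\label{large}
|\psi_k(x,\la)|\le2\qquad(x\in\Sigma,\ |\la|\ge\Lambda).
\ee
Let $x\in\Sigma$ be a jumping point of $B$. The operators belonging to
$B_k$ converge in norm to the compact operator $K_x$. If
$s_k=\sup_\la|\psi_k(x,\la)|$ had a bounded subsequence, a further
subsequence of $\psi_k(x,\cdot)$ would converge to a solution of
$\psi=1+K_x\psi$. This contradicts the first fact, so $s_k\to\infty$. Then
a subsequence of $\psi_k/s_k$ converges to a solution of $\chi=K_x\chi$
with norm one. By \eqref{large} it vanishes for $|\la|\ge\Lambda$, which
contradicts the second fact. So $M(B_k)$ has no convergent subsequence.

Finally, $g\mapsto M(gB)$ is holomorphic for $|g|<1/\rho(B)$, so its
Taylor series $\sum g^nA_n$ converges there. Suppose $\rho(B)>0$. The set
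of $g$ with $gB\notin U$ is closed, and so contains a point $g_0$ with
$|g_0|=1/\rho(B)$. If the radius of convergence were larger, $M(gB)$ would
have a limit as $g\to g_0$ from inside the disc. We have just excluded
this, and (B) is proved.

\subsection{An example}
\label{sec:example}

The radius can be finite. With $\eta$ as before, take
\[
b=\frac{\eta(\hp)}{\pi}\,\one_{|\la|<1}
\begin{pmatrix}0&1\\-\la/\bar\la&0\end{pmatrix},\qquad
\|B\|=\frac1{\sqrt\pi}.
\]
Consider the field $gB$ at $u=z=0$, and put
$\zeta=2g\int d\hp\,\eta\,e^{i\hp v}$. The Bessel relations $J_0'=-J_1$
and $J_1'(y)+J_1(y)/y=J_0(y)$ show that the continuous row vector
\[
\chi=\begin{cases}
\big(J_0(\zeta|\la|),\ \bar\la\,|\la|^{-1}J_1(\zeta|\la|)\big)&|\la|\le1,\\
\big(J_0(\zeta),\ J_1(\zeta)/\la\big)&|\la|\ge1
\end{cases}
\]
solves \eqref{sparling}. Away from jumping points the first row of $\psi$
is $\chi/J_0(\zeta)$, so the series sums to
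\[
A_{12}(v,0)=\hd\,\frac{J_1(\zeta)}{J_0(\zeta)} .
\]
When $J_0(\zeta)=0$ we have $\chi=K_x\chi$. The origin is therefore a
jumping point at $g=j_0/2$, where $j_0\approx2.405$ is the first zero of
$J_0$. The radius of convergence, which by (B) is always at least
$1/(2\sqrt\pi\|B\|)$, is here at most $j_0$ times that value.

\section{Conjugate Momenta and Vertices}
\label{sec:Abar}

\subsection{The $\bar A$ expansion}

For $B\in U$ define an operator $N_B$ by
\be
\label{N}
\widetilde{N_BY}(\hp,\hp\la)=
\big(\psi^{-1}(\la)\,Y\,\psi(\la)\big)^{\sim}(\hp,\hp\la).
\ee
This is unambiguous when $\tilde Y$ is bounded and continuous, and such
$Y$ are dense in $X$. By \eqref{psi} and \eqref{psiinv}, the product on
the right is a finite sum of terms $\psi^\alpha(\la)\,Y'\,\psi_\beta(\la)$,
where $Y'=w'Yw$ with $w,w'\in W$ independent of $\la$. Each term consists
of two chains attached at $\la$.

The estimate \eqref{dual} of the appendix applies to these chains. We take
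$\la_r=\la$ and $\hp_r=-\hp$, so that $\tilde Y'$ is evaluated at
$(-\hP,-P)$. The factor $|\hp_r|$ converts the $L^{2,1}$ norm in $\la$
into that in $p$. Decomposing $b$ and $\tilde Y'$ into indicator functions
as in sec.~\ref{sec:bound}, we find that each of the $l+1$ contributions
with $l\ge1$ factors of $b$ has norm at most
\[
21\,\|\alpha\|_\infty\|\beta\|_\infty\,\|Y'\|\,(c^l+2Sc^{l-1}).
\]
The sum converges. Thus $N_B$ is bounded on $X$, and holomorphic in
$B\in U$ in operator norm. Its transpose is
\be
\label{PiA}
\Pi_A=N_B^{\,t}\,\Pi_B=\int d^2\la\;\psi\,\gamma\,\psi^{-1}.
\ee
Taking $m=0$ shows that the Taylor series of \eqref{PiA} is the series of
\cite{EM}. That series therefore converges in $X^*$ when $\rho(B)<1$.

We now show that $N_B$ inverts the derivative $dM_B$. For small $B$ we use
the identity by which Ettle and Morris determined their coefficients. Here
is a short derivation. With $\delta A=dM_B\,\delta B$, the pairing
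$\langle\Pi_A,\delta A\rangle$ is a sum of absolutely convergent integrals
over momenta satisfying $\sum\hp_l=\sum\hp_l\la_l=0$. Collect the terms
containing the word $\tr[\gamma_1b_2\cdots\delta b_s\cdots b_n]$, and put
$\Delta_e=\la_{e+1}-\la_e$ with $\la_{n+1}=\la_1$. They differ in the two
edges $e<s\le e'$ at which the cycle is cut into a chain for $\Pi_A$ and a
chain for $\delta A$. For $n\ge3$ their total coefficient is
$i/\prod_e\Delta_e$ times
\[
\sum_{e=1}^{s-1}\sum_{e'=s}^n\Delta_e\Delta_{e'}\sum_{l=e+1}^{e'}\hp_l
=-(\la_s-\la_1)\sum_{l}\hp_l(\la_l-\la_1)=0,
\]
where we summed over $e$ and $e'$ at fixed $l$. Only the term $n=2$
survives, and it is $\langle\Pi_B,\delta B\rangle$.

Hence $N_B\,dM_B=1$ for small $B$. There $dM_B$ is close to the identity,
so $dM_B\,N_B=1$ as well. Both relations are holomorphic in $B$, so they
hold throughout $U_0$. Since $M$ is injective, the inverse function
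theorem shows that it maps $U_0$ biholomorphically onto an open set.
Moreover \eqref{PiA} is the unique solution of \eqref{canon}.

To see the size of the image, let $r_0=1/(7\sqrt{8\pi})$. By
\eqref{bound} and its multilinear form, on the ball $\|B\|\le r_0$ the map
$M(B)-B$ has norm at most $r_0\sum_{n\ge2}n\,7^{1-n}=13r_0/36$. Its
Lipschitz constant is at most $\sum_{n\ge2}n^27^{1-n}=22/27$. The
contraction principle then solves $M(B)=A$ in this ball whenever
$\|A\|\le23r_0/36$, and $23r_0/36>1/60$. This proves (C). In particular
the inverse series, which is the Wilson line of \cite{KS}, converges for
$\|A\|<1/60$.

\subsection{The sum of the MHV vertices}

The algebra in this subsection is the light-cone form of that in
\cite{CS,BMS}. Under the hypothesis on $\gamma$ in (D), the fields
\[
G_a=\int d^2\la\;\la^a\,\psi\gamma\psi^{-1},\qquad a=0,1,2,
\]
belong to $W$ and are holomorphic in $B\in U$. We have $G_0=\hd\bar A$,
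and \eqref{lax} gives $\hd G_{a+1}=[D,G_a]$ for $a=0,1$. It follows that
$[\bar A,\hd A]=\hd(G_1-[D,\bar A])$. Discarding total derivatives, as one
does in writing \eqref{lag}, the density of its second term is
$\tr\,(G_1-[D,\bar A])G_1$, or equivalently
\be
\label{dens}
\mathcal L=\tr\,(G_1^2-G_0G_2)
=-\frac12\int d^2\la\,d^2\la'\,(\la-\la')^2\,
\tr\big[(\psi\gamma\psi^{-1})(\la)\,(\psi\gamma\psi^{-1})(\la')\big].
\ee
In this form no inverse derivative remains.

The term with $l$ factors of $f$ in $\psi^{-1}(\la)\psi(\la')$ is
\[
(\la'-\la)\int\prod_j d^2\la_j\;
\frac{f_1\cdots f_l}{(\la_1-\la)(\la_2-\la_1)\cdots(\la'-\la_l)} .
\]
Indeed $\la'-\la$ is the sum of the $l+1$ denominators, and cancelling
each in turn gives a term of $\psi^{-1}(\la)$ times a term of
$\psi(\la')$. The same observation shows that the integral converges
absolutely. The Taylor series of \eqref{dens} is thus
\be
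\label{PT}
\mathcal L=\frac12\sum_{n\ge2}\sum_{s=2}^n\int\prod_j d^2\la_j\;
\frac{(\la_1-\la_s)^4\;\tr[\gamma_1f_2\cdots\gamma_s\cdots f_n]}
{(\la_2-\la_1)(\la_3-\la_2)\cdots(\la_1-\la_n)} .
\ee
The term $n=2$ is a total derivative. The others are the off-shell
Parke-Taylor vertices of \cite{EM}, written in the variables $\la_j$.
Since $\mathcal L$ is holomorphic on $U$ with values in $W$, the series
converges in $W$, and so uniformly on $\Sigma$, when $\rho(B)<1$. This
proves (D).

\section{Classical Equivalence Theorem}
\label{sec:ET}

In perturbation theory $A$ and $B$ describe the same asymptotic gluons,
and the tree-level scattering of self-dual fields at real momenta is
trivial \cite{CS,sdamp}. Assertion (E) makes this a statement about finite
fields, which need not be small. For $B\in X_c$, $A(u)$ is a smooth
solution of \eqref{sd} wherever it is defined. For general $B$ it is a
limit in $X$ of such solutions, locally uniformly in $u$.

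First we show that $\|K_x\|\to0$ as $x\to\infty$ in $\R^4$. By \eqref{K}
and density it suffices to take $b=h(\hp)F(\la)$, with $h$ integrable and
$F$ bounded of compact support. Then $f$ is $F(\la)$ times a bounded
function of $\sigma$ that vanishes at infinity. Any sequence
$x\to\infty$ has a subsequence along which $x/|x|$ tends to a unit vector
$e$. As $\sigma(e,\la)$ is a non-zero polynomial in $\la,\bar\la$, we get
$|\sigma(x,\la)|\to\infty$ for almost every $\la$. Dominated convergence
gives $\|f(x,\cdot)\|_{2,1}\to0$. By the same reduction $K_x$ is
continuous in $x$. The set of jumping points is therefore compact.

If that set is empty, $A(u)$ is defined and continuous for all $u$.
Otherwise let $u_*$ be the earliest time at which it is met. By (B),
$A(u)$ has no limit in $X$ as $u\uparrow u_*$.

For the asymptotics we use \eqref{M}. The cost depends only on $|b|$, so
one value of $m$ serves for all $u$. Consider a term with $n\ge2$ factors
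of $b$, either in one bracket or in a product of brackets. At almost every
total momentum it is the integral of a fixed integrable function against
\[
\exp\Big(iu\sum_j|p_j|^2/\hp_j\Big).
\]
The phase is a non-constant rational function of the $n-1$ independent
momenta, so its gradient vanishes only on a null set. By the
Riemann-Lebesgue lemma the integral tends to zero as $|u|\to\infty$.

All our estimates were made on absolute values, so they supply majorants
independent of $u$. Dominated convergence now gives two conclusions. The
difference $\hd[1|1]-B(u)$ tends to zero in $X$. The product of any two of
the brackets $[1|\alpha_a]$, $T_{ab}$, $[\beta_b|1]$, each of which stays
bounded in $\cA$, tends to zero in $\cA$. In particular
$(1-T)^{-1}=(1+T)(1-T^2)^{-1}$ stays bounded. Substituting
$(1-T)^{-1}=1+T(1-T)^{-1}$ in \eqref{M}, we see that its second term tends
to zero in $X$. This proves (E).

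Both alternatives in (E) occur. If $\|A(0)\|<1/60$, then $\|B(u)\|\le r_0$
for all $u$. The solution is global, and its incoming and outgoing free
fields are both $B$. On the other hand, the example of
sec.~\ref{sec:example} at $g=j_0/2$ gives a solution that is smooth and
asymptotically free in the far past, but cannot be continued in $X$ beyond
some finite $u_*\le0$.

\section{Conclusions}
\label{sec:conc}

We have shown that the series of Ettle and Morris is the Taylor expansion
of an invertible canonical transformation of a scale-invariant phase
space. Its domain is fixed by the jumping lines, which also give its
growth at large order: by (B),
\[
\limsup_{n\to\infty}\|A_n\|^{1/n}=\rho(B).
\]

The step that makes this possible is \eqref{euler}. Distributing the
factor $\hP$ over individual gluons would lose a derivative. Distributing
it over clusters of nearly collinear gluons loses nothing, because the
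momentum of each cluster is cancelled by the Jacobian for moving that
cluster as a whole.

Some questions remain. We have proved that $M$ is injective on all of $U$,
but that its derivative is invertible only on $U_0$, and we have not
characterised the image $M(U_0)$ directly in terms of $A$. Assertion (D)
concerns the Lagrangian density, and says nothing about surface terms at
infinity. All our results are classical and use real Lorentzian momenta,
for which the Cauchy kernel is locally integrable. Finally, (A) shows that
the transformation is not analytic on the one-gluon Hilbert space, so a
construction of it in the functional integral will need more than the
norm supplied by the free theory.

\appendix
\section{The dual estimate}

We keep the notation of sec.~\ref{sec:bound}, except that one marked
vertex $r$ carries a function $t\ge0$ with $\|t\|_*\le1$ instead of a set.
For any set $E$ of finite area we claim that
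\begin{multline}
\label{dual}
|\hp_r|\int\prod_j d^2\la_j\;t(\la_r)\,\one_E(P)
\prod_{j\ne r}\one_{E_j}(\la_j)\prod_{j=1}^{n-1}\kappa(\la_j,\la_{j+1})\\
\le21\,|E|^{1/2}\Big(\prod_{j\ne r}c_j
+\sum_{i=r\pm1}|E_i|^{1/2}\prod_{j\ne r,i}c_j\Big),
\end{multline}
where values of $i$ outside $1,\dots,n$ are omitted. We may assume
$\hp_r\ne0$. Fix a pattern of near and far vertices with respect to $r$,
and use the variables of \eqref{nearfar}.

Suppose first that $|\hP_{I_r}|\ge|\hp_r|/5$. The condition $P\in E$
confines $\la_r$ to a set of area $|E|/\hP_{I_r}^2$. So $|\hp_r|$ times
the $\la_r$ integral is at most $5|E|^{1/2}$. The remaining integrals,
summed over these patterns, give at most $\prod_{j\ne r}c_j$.

Otherwise, the part of $I_r$ on one side of $r$ has total longitudinal
momentum $q$ with $|q|>2|\hp_r|/5$. Let $i$ be the neighbour of $r$ on
that side, and use $\la_i$ as a variable in place of $w_i$. Then
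\[
P=q'\la_r+q\la_i+a,\qquad q'=\hP_{I_r}-q,\qquad |q'|>|q|/2,
\]
with $a$ independent of $\la_r$ and $\la_i$. We apply \eqref{nearfar} to
the other vertices, and must bound
\[
J=\int d^2\la_r\,d^2\la_i\;
\frac{t(\la_r)\,\one_{E_i}(\la_i)\,\one_E(P)}{|\la_r-\la_i|}.
\]
Put $R=|E|^{1/2}/|q|$. In the region $|\la_r-\la_i|<R$, drop $\one_E$ and
integrate first at fixed $\la_r-\la_i$. This gives at most
$2\pi R\,|E_i|^{1/2}$. In the remaining region, bound the kernel by $1/R$
and change variables to $(\la_r,P)$, with Jacobian $q^{-2}$. At fixed $P$,
$\la_r$ lies in a set of area $(q/q')^2|E_i|\le4|E_i|$. This region thus
gives at most $2R^{-1}q^{-2}|E|\,|E_i|^{1/2}=2R\,|E_i|^{1/2}$. Altogether
\[
|\hp_r|\,J\le5(\pi+1)\,|E|^{1/2}|E_i|^{1/2}\le21\,|E|^{1/2}|E_i|^{1/2}.
\]
The remaining integrals, summed over patterns, give at most
$\prod_{j\ne r,i}c_j$. This proves \eqref{dual}.

\end{document}
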